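# Generators and signs determine the minimal free resolution of a toric ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tchernev and Varisco proved that toric rings with equivalent Betti categories have the same minimal free resolution up to relabeling. That hypothesis involves the degrees of all syzygies of both rings. We show that the generators of one toric ideal suffice: the signs of their exponent vectors, together with the linear relations among these vectors, determine the minimal free resolution and the Koszul homology algebra. We deduce a transfer theorem that strictly contains the toric theorem of Tchernev and Varisco. We also give a finite criterion for a category to be a toric Betti category, and a smaller threshold in Vu's periodicity theorem.

## 1. Introduction

### Notation

Let $\Bbbk$ be any field and $\Lambda$ a free abelian group of finite rank, with dual $\Lambda^*$. A *configuration* is a list $B=(b_1,\dots,b_n)$ in $\Lambda^*$ such that only $l=0$ satisfies $b_i(l)\ge0$ for all $i$. We view $B$ as an injection $\Lambda\to\mathbb Z^n$ and put
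$$f_l=x^{B(l)^+}-x^{B(l)^-},\qquad I_B=(f_l: l\in\Lambda),\qquad T_B=\Bbbk[x_1,\dots,x_n]/I_B .$$
The ring $T_B$ is graded by $\mathbb Z^n/B(\Lambda)$ and has codimension $\operatorname{rank}\Lambda$. It is toric exactly when the $b_i$ generate $\Lambda^*$. Every toric ring $\Bbbk[Q]$, with $Q$ pointed, arises in this way from the lattice of relations among the minimal generators of $Q$. We write $\beta_i$ for total Betti numbers over the polynomial ring.

A *fiber* is a nonempty set
$$P_B(a)=\{l\in\Lambda: B(l)\le a\},\qquad a\in\mathbb Z^n .$$
Its points correspond to the monomials $x^{a-B(l)}$ of degree $[a]$. It is a *Betti fiber* if $[a]$ is a *Betti degree*, that is, the degree of a basis element of the minimal free resolution of $T_B$.

A finite set $G\subset\Lambda$ is a *Markov basis* of $B$ if the $f_g$ with $g\in G$ generate $I_B$. Equivalently, every fiber is connected by steps in $\pm G$ [St, Ch. 5]. In particular $G$ generates $\Lambda$.

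For a toric ring $T=\Bbbk[Q]$, consider the category with object set $Q$ whose morphisms $c\to d$ are the monomials of degree $d-c$. The *Betti category* $\mathcal B(T)$ is its full subcategory on the Betti degrees.

### Previous results

Tchernev and Varisco proved that an equivalence $\mathcal B(T)\simeq\mathcal B(T')$ transports the minimal free resolution of $T$ to that of $T'$ [TV, Thm. 9.5]. They proved the same for the larger lub-category [TV, Thm. 9.9], and asked which categories are Betti categories of toric rings. Tchernev [Tc] later built a canonical minimal resolution from their construction. These results all start from the Betti degrees in every homological degree, or from a set containing them.

Stronger rigidity is known in special cases.

- Bárány and Scarf [BSc] proved that the set of neighbors of a *generic* matrix is unchanged when the matrix is varied without changing its signs on that set. With [PS], this treats lattice ideals generated by binomials of full support.
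- Fischer and Shapiro [FS] recognize complete intersections by signs.
- Numerical semigroups in the interior of one face of a Kunz cone have the same Betti numbers (Kunz; see [BGMOS, Thm. 2.7]) and the same Poincaré series [GOST, Prop. 3.5].
- Merging positively proportional vectors $b_i$ preserves Markov bases and Betti numbers [PTV].

### New results

Let $G$ be a finite generating set of $\Lambda$. For $w,b\in\Lambda^*$, write $w\preceq b$ if, for every $g\in G$, the number $w(g)$ is zero or has the same sign as $b(g)$. Put
$$\mathcal U_G(B)=\{w\in\Lambda^*: w\preceq b_i\text{ for some }i\}.$$
This set depends only on $G\subset\Lambda$ and the signs of the numbers $b_i(g)$.

Let $\mathrm{Gr}(G)$ be the set of nonzero $w\in\Lambda^*$ that are not a sum of two nonzero elements $\preceq w$. This is the Graver basis of $\Lambda^*\subset\mathbb Z^G$, so it is finite and computable.

**Theorem A (signs determine the resolution).** *Let $G$ be a Markov basis of $B$, and put $H=\mathrm{Gr}(G)\cap\mathcal U_G(B)$. Let $B'$ be a configuration on $\Lambda$, of any length.*

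1. *If all entries of $B'$ lie in $\mathcal U_G(B)$, then $G$ is a Markov basis of $B'$, and $\beta_i(T_{B'})\le\beta_i(T_B)$ for all $i$.*
2. *The set $H$ is a configuration with Markov basis $G$, and $T_H$ is toric if $T_B$ is.*
3. *If $\mathcal U_G(B')=\mathcal U_G(B)$, then substituting monomials for the variables turns the minimal free resolution of $T_H$ into that of $T_{B'}$. The Koszul complexes of $T_B$, $T_{B'}$ and $T_H$ on their variables are quasi-isomorphic as dg algebras.*

Part 3 applies whenever $B'(g)$ and $B(g)$ have the same signs for all $g\in G$. There is no genericity assumption, and nothing is assumed about the generators or syzygies of $I_{B'}$.

If $I_B$ and $I_{B'}$ lie in the square of the ideal of variables, part 3 and [Av, 1.7] show that the Poincaré series of $\Bbbk$ over the two rings agree after division by $(1+t)^{\operatorname{edim}}$. So one ring is Golod if and only if the other is. Theorem 2.5 extends Theorem A to graded modules, including monomial ideals.

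**Theorem B (transfer).** *Let $G$ and $H$ be as above. Suppose that every Betti fiber of $B'$ is defined by finitely many inequalities $w(l)\le t$ with $w\in\mathcal U_G(B)$. Then the procedure of §4 turns the minimal free resolution of $T_H$ into a free resolution of $T_{B'}$, and $\beta_i(T_{B'})\le\beta_i(T_B)$ for all $i$. If the hypothesis also holds with $B$ and $B'$ exchanged, for some Markov basis of $B'$, then this resolution is minimal.*

Let $\mathcal S(T)$ be the full subcategory on the minimal generators of $Q$ and the Betti degrees in homological degrees at most $2$.

**Theorem C (categories).** *Let $T$ and $T'$ be toric rings.*

1. *$\mathcal B(T)\simeq\mathcal B(T')$ if and only if the two relation lattices can be identified so that the Betti fibers coincide. Hence $\mathcal B(T)$ determines the codimension of $T$, and whether $T$ is Cohen–Macaulay, Gorenstein, or a complete intersection.*
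2. *If $\mathcal S(T)\simeq\mathcal S(T')$, or if the lub-categories are equivalent, then all conclusions of Theorem A(3) hold for $T$ and $T'$.*

By part 1, [TV, Thm. 9.5] is the case of Theorem B in which the Betti fibers coincide. Example 8.2 shows that the extension is strict. Part 2 replaces the lub-category in [TV, Thm. 9.9] by a subcategory that sees only two steps of the resolution, and it strengthens the conclusion.

**Theorem D (realizability).** *Let $\mathcal C$ be a finite category and $\Lambda=H_1(\mathcal C;\mathbb Z)/\text{torsion}$. Let $D\subset\Lambda$ consist of the classes of loops formed by two parallel morphisms, and put $G=D+D$.*

1. *$\mathcal C$ is isomorphic to the Betti category of a toric ring over $\Bbbk$ if and only if $G$ generates $\Lambda$ and $\mathcal C\cong\mathcal B(T_{(H,H)})$ for one of the finitely many configurations $H\subseteq\mathrm{Gr}(G)$ that generate $\Lambda^*$. In particular, this is decidable in each characteristic.*
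2. *The toric rings with Betti category $\mathcal C$ have only finitely many Koszul complexes, up to quasi-isomorphism of dg algebras.*

Here $(H,H)$ lists each vector twice. Theorem E in §7 is the application to monomial curves.

These results concern modules over polynomial rings. I do not claim an improvement of the abstract version [TV, Thm. 8.1] for arbitrary EI categories.

## 2. Changing the exponents of a presentation matrix

Fix a finite set $E$ of *terms*. Each $t\in E$ has a coefficient $c_t\in\Bbbk$ and a position $(\operatorname{row}t,\operatorname{col}t)$ in a matrix of fixed size.

Let $U=(u_1,\dots,u_n)$ be a list in $\mathbb N^E$ and $R_U=\Bbbk[x_1,\dots,x_n]$. Let $A_U$ be the matrix in which each term $t$ contributes $c_t\prod_i x_i^{u_i(t)}$ to its position, and put $M_U=\operatorname{coker}A_U$. Every finitely generated module over a polynomial ring has this form.

Let $V_0\subset\mathbb Q^E$ be the space of functions $t\mapsto\alpha(\operatorname{row}t)+\gamma(\operatorname{col}t)$. Define
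$$V(U)=V_0+\sum_i\mathbb Qu_i,$$
$$K_i=\{w\in V(U)\cap\mathbb N^E:\operatorname{supp}w\subseteq\operatorname{supp}u_i\},\qquad K(U)=\bigcup_iK_i .$$
Each $K_i$ is a finitely generated monoid, by Gordan's lemma.

If $\sum d_iu_i\in V_0$ with $d_i\in\mathbb Q$, then $M_U$ has a $\mathbb Q$-grading with $\deg x_i=d_i$. Call $U$ *positive* if all $d_i$ can be chosen positive. Call $U$ *regular* if every $x_i$ is a nonzerodivisor on $M_U$.

An *exact substitution* $U\to U'$ is a $\Bbbk$-algebra map $R_U\to R_{U'}$ that sends variables to monomials, sends $A_U$ to $A_{U'}$, and satisfies $\operatorname{Tor}^{R_U}_{>0}(M_U,R_{U'})=0$. Such maps carry free resolutions to free resolutions, and they compose. The map is *local* if no variable goes to $1$.

**Lemma 2.1.** *Let $U\to U'$ be an exact substitution between positive lists. Then $\beta_i(M_{U'})\le\beta_i(M_U)$. If equality holds for all $i$, the minimal resolution is carried to a minimal resolution.*

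*If the substitution is local, equality holds. If moreover the matrices have one row, the Koszul complexes of the rings $M_U$ and $M_{U'}$ are quasi-isomorphic dg algebras.*

*Proof.* The statements about Betti numbers follow by applying the substitution to a minimal resolution.

For the last statement, let $X\to M_U$ be a Tate resolution over $R_U$. Then $X\otimes_{R_U}R_{U'}$ is a dg algebra resolution of $M_{U'}$. Both become the same dg algebra $\Bbbk\otimes_{R_U}X$ when the variables are set to zero. Now apply to each ring the standard quasi-isomorphisms
$$\Bbbk\otimes X\longleftarrow\mathrm{Kos}(R_U)\otimes X\longrightarrow\mathrm{Kos}(R_U)\otimes M_U.\qquad\square$$

We use three operations on lists. None of them changes $V(U)$.

**Lemma 2.2 (repetition).** *Let $U'$ arise from $U$ by replacing $u_1$ with $m_1u_1,\dots,m_ku_1$, where $k\ge1$ and all $m_j\ge1$, or by appending a zero vector. Then there is a local exact substitution $U\to U'$. Moreover $U'$ is positive, respectively regular, if and only if $U$ is.*

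*Proof.* Appending a zero vector is a polynomial extension. In the other case send $x_1$ to $y^m=y_1^{m_1}\cdots y_k^{m_k}$. The ring $\Bbbk[y_1,\dots,y_k]$ is free over $\Bbbk[y^m]$, with basis the monomials not divisible by $y^m$. So the map is faithfully flat.

The product $y^m$ is a nonzerodivisor exactly when every $y_j$ is, which gives the claim on regularity. For positivity, use $\deg x_1=\sum m_j\deg y_j$. $\square$

The next operation is an analogue of polarization. Toric deformations of this shape are called separations in [BHL].

**Lemma 2.3 (splitting).** *Let $U$ be positive and regular, and let $u_1=w+w'$ with $w,w'\in V(U)\cap\mathbb N^E$. Then $\tilde U=(w,w',u_2,\dots,u_n)$ is positive and regular, and there is a local exact substitution $\tilde U\to U$.*

*Proof.* Let $y,z$ be the variables of $w,w'$, and put $M=M_{\tilde U}$. Then $M/(y-z)M=M_U$. Giving both $y$ and $z$ the degree of $x_1$ shows that $\tilde U$ is positive.

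Write $w\equiv\sum\lambda_iu_i$ modulo $V_0$. Then
$$(1-\lambda_1)w-\lambda_1w'-\sum_{i\ge2}\lambda_iu_i\in V_0 .$$
So $M$ has a second grading, in which $\deg y=\deg z+1$.

Let $N\subseteq M$ consist of the elements killed by some monomial. This submodule is homogeneous for both gradings, and $z$ is a nonzerodivisor on $M/N$. Suppose $(y-z)m=0$ with $0\ne m\in M/N$. Then $z$ kills the lowest component of $m$ in the second grading, which is impossible. Hence $y-z$ is a nonzerodivisor on $M/N$.

It follows that $N/(y-z)N\to M_U$ is injective. Every element of its image is killed by a monomial, so the image is zero because $U$ is regular. Nakayama's lemma, applied in the positive grading, gives $N=0$.

Thus $\tilde U$ is regular and $y-z$ is a nonzerodivisor on $M$. The latter says that $y,z\mapsto x_1$ is exact. $\square$

**Lemma 2.4 (deletion).** *Let $W$ be a list in $V(U)\cap\mathbb N^E$. Setting the variables of $W$ equal to $1$ is an exact substitution $(U,W)\to U$. If $(U,W)$ is regular, so is $U$.*

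*Proof.* By induction we may assume $W=(w)$, with variable $y$. Since $w\in V(U)$, the module $M=M_{(U,w)}$ has a grading with $\deg y=1$. Looking at lowest components shows that $y-1$ is a nonzerodivisor on $M$ and on each $M/x_iM$.

The first fact gives exactness. By the second, if $x_i$ is injective on $M$, then it remains injective on $M/(y-1)M$. $\square$

**Theorem 2.5.** *Let $U$ be positive and regular, and let $U'$ be positive. Let $H$ list the nonzero elements of $K(U)$ that are not a sum of two nonzero elements of $K(U)$.*

1. *If $U'\subset K(U)$ and $V(U')=V(U)$, then $U'$ is regular and $\beta_i(M_{U'})\le\beta_i(M_U)$.*
2. *The list $H$ is finite, positive and regular.*
3. *If $K(U')=K(U)$, an exact substitution $H\to U'$ carries the minimal resolution of $M_H$ to that of $M_{U'}$. For matrices with one row, $M_H$, $M_U$ and $M_{U'}$ have quasi-isomorphic Koszul dg algebras.*

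*Proof.* (1) For each entry $u'$ of $U'$, choose $i$ and $N\ge1$ with $Nu_i-u'\ge0$. Append $Nu_i$ to the list by Lemma 2.2, and split it into $u'$ and $Nu_i-u'$ by Lemma 2.3.

The resulting list is positive and regular, contains $U'$, and has the same Betti numbers as $U$. Since $V(U')=V(U)$, Lemma 2.4 lets us delete everything except $U'$. Lemma 2.1 gives the inequality.

(2) The set $H$ is the union of the Hilbert bases of the monoids $K_i$, so it is finite. By Lemma 2.2 we may discard the zero entries of $U$. Choose $N\ge1$ such that
$$Nu_i-\sum_{h\in H\cap K_i}h\ge0\quad\text{for all }i.$$
This difference lies in $K_i$. So we can write the entries of $U^+=(U,NU)$ as sums of elements of $H$ in such a way that every element of $H$ occurs.

Splitting repeatedly gives a positive regular list $\tilde H$, which is $H$ with repetitions. By Lemma 2.2, $H$ is positive and regular.

(3) We have just constructed local exact substitutions
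$$H\longrightarrow\tilde H\longrightarrow U^+\longleftarrow U .$$
By Lemma 2.1, $M_H$ and $M_U$ have the same Betti numbers and, in the one-row case, quasi-isomorphic Koszul complexes. Composing $H\to U^+$ with the deletion $U^+\to U$ gives an exact substitution $H\to U$. It preserves minimality because the Betti numbers agree.

If $K(U')=K(U)$, then $V(U')=V(U)$, so $U'$ is regular by (1). The same argument now applies to $U'$, with the same $H$. $\square$

**Monomial ideals.** Suppose the syzygies of monomials $m_1,\dots,m_p$ are generated by the two-term syzygies along the edges of a graph. For this presentation of the ideal, $V(U)=V_0$. So the Betti numbers depend only on the signs of $\deg_{x_i}m_a-\deg_{x_i}m_b$, where $ab$ ranges over the edges. Indeed, the modified matrix presents the modified ideal after inverting the variables, and regularity shows that it already does so before.

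## 3. Proof of Theorem A

Take a matrix with one row and with columns indexed by $G$. Column $g$ has two terms $(g,\pm)$, with coefficients $\pm1$. For $w\in\Lambda^*$ put
$$u_w(g,\pm)=\max(\pm w(g),0).$$
The list $U_B=(u_{b_1},\dots,u_{b_n})$ gives the matrix $(f_g)_{g\in G}$. We translate the notions of §2 for any list $B$ that spans $\Lambda^*_{\mathbb Q}$.

*The space $V$.* Put $\delta u(g)=u(g,+)-u(g,-)$. Then $V_0=\ker\delta$ and $\delta u_w=w|_G$. Hence $V(U_B)=\delta^{-1}(\Lambda^*_{\mathbb Q})$, independently of $B$.

*Positivity.* The list $U_B$ is positive exactly when $\sum d_ib_i=0$ for some $d_i>0$. By Stiemke's lemma, this says that $B$ is a configuration.

*Regularity.* Since $G$ generates $\Lambda$, the ideal $I_B$ is the saturation of $(f_g:g\in G)$ with respect to the product of the variables [MS, Lemma 7.6]. So $U_B$ is regular exactly when $G$ is a Markov basis of $B$.

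*The set $K$.* Let $u\in K(U_B)$. Then $w=\delta u$ is integral on $G$, so $w\in\Lambda^*$. Also $u$ is nonzero on at most one of the two terms $(g,\pm)$, so $u=u_w$. Finally, $\operatorname{supp}u_w\subseteq\operatorname{supp}u_b$ means $w\preceq b$.

Thus $K(U_B)=\{u_w:w\in\mathcal U_G(B)\}$, and its indecomposable elements are the $u_h$ with $h\in H$.

Each $b_i$ is a sum of elements of $H$. So $H$ spans $\Lambda^*_{\mathbb Q}$, and it generates $\Lambda^*$ if $B$ does. Theorem A now follows from Theorem 2.5. $\square$

Each substitution comes from an integer matrix expressing one configuration in terms of the other. It therefore respects the gradings by the groups $\mathbb Z^n/B(\Lambda)$.

## 4. Fibers and the proof of Theorem B

Let $F$ be the graded minimal free resolution of $T_B$, with a fixed homogeneous basis.

**Lemma 4.1.** *If $[a]$ is a Betti degree, then $a_i=\max_{P_B(a)}b_i$ for every $i$.*

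*Proof.* We must find a monomial of degree $[a]$ that is not divisible by $x_i$. For $F_0$, take $1$.

Let $e$ be a basis element of $F_j$ with $j\ge1$. Then $de$ is a minimal generator of $dF_j$, and $x_i$ is a nonzerodivisor on $F_{j-1}/dF_j$. Hence $de\notin x_iF_{j-1}$. So $de$ has a term $cx^ue'$ with $u_i=0$, and we apply induction to $e'$. $\square$

We use the covering construction of Bayer and Sturmfels [BS]. Let $C$ be the complex of vector spaces with basis the pairs $\sigma=(e,a)$, where $e$ is a basis element of $F$ and $[a]=\deg e$. If $de=\sum cx^ue'$, put
$$d(e,a)=\sum c\,(e',a-u).$$
The subcomplex $C_{\le a}$ spanned by the pairs $(e,a')$ with $a'\le a$ is isomorphic to the strand $F_{[a]}$.

Put $P_\sigma=P_B(a)$ for $\sigma=(e,a)$. For $X\subseteq\Lambda$, let $C[X]$ be the subcomplex spanned by the $\sigma$ with $P_\sigma\subseteq X$. Lemma 4.1 gives $C_{\le a}=C[P_B(a)]$.

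Hence, for every fiber $X$, the complex $C[X]$ is *acyclic*: its higher homology vanishes, and summing coefficients identifies $H_0$ with $\Bbbk$. The complex $C$ is the directed union of these subcomplexes, so it is acyclic too.

*Proof of Theorem B.*

**Step 1: enlarge $B$.** Up to translation, $B'$ has finitely many Betti fibers. So there is a finite list $W\subset\mathcal U_G(B)$ such that all of them are fibers of $(B,W)$. Theorem A(3) applies to $(B,W)$. Replacing $B$ by $(B,W)$, we may assume that every Betti fiber of $B'$ is a fiber of $B$.

Let $\mathcal X$ be the set of nonempty intersections of Betti fibers of $B'$. Its members are fibers of both $B$ and $B'$.

**Step 2: relabel.** Keep only the $\sigma$ for which $P_\sigma$ lies in a member of $\mathcal X$. Let $\bar P_\sigma$ be the smallest such member, and let $\lambda(\sigma)$ be the coordinatewise maximum of $B'$ on $\bar P_\sigma$.

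The retained set is stable under translation by $l\in\Lambda$, which adds $B'(l)$ to $\lambda$. If $\sigma$ is retained and $\tau$ occurs in $d\sigma$, then $\tau$ is retained and $\lambda(\tau)\le\lambda(\sigma)$.

Let $F'$ be the free module on the retained elements $e$ over the polynomial ring $\Bbbk[y]$ of $B'$. Give $e$ the degree $[\lambda(e,a)]$, and replace each term $cx^ue'$ of $de$ by
$$c\,y^{\lambda(e,a)-\lambda(e',a-u)}e'.$$
Put $Y=P_{B'}(a')$. The strand of $F'$ in degree $[a']$ is isomorphic to the span of the retained $\sigma$ with $\lambda(\sigma)\le a'$, that is, with $\bar P_\sigma\subseteq Y$. Thus $F'$ is a complex, and
$$F'_{[a']}\cong\sum_{X\in\mathcal X,\ X\subseteq Y}C[X].\tag{1}$$

**Step 3: exactness.** Let $C'$ be the covering complex of the minimal resolution of $T_{B'}$. Since $\mathcal X$ contains all Betti fibers of $B'$,
$$C'[Y]=\sum_{X\in\mathcal X,\ X\subseteq Y}C'[X].\tag{2}$$
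In both sums, each summand is spanned by part of a fixed basis. An intersection of summands is zero if the corresponding sets $X$ have empty intersection, and is acyclic otherwise.

By the Mayer–Vietoris spectral sequence, both (1) and (2) have the homology of the nerve of $\{X\in\mathcal X:X\subseteq Y\}$. So (1) is acyclic if $Y\ne\emptyset$, and zero otherwise.

Therefore $F'$ has no higher homology, and $H_0(F')$ has the same graded dimensions as $T_{B'}$. We have $F'_0=\Bbbk[y]$. The entries of the first differential are homogeneous with coefficient sum zero, so they lie in $I_{B'}$. Hence $H_0(F')=T_{B'}$.

This proves $\beta_i(T_{B'})\le\operatorname{rank}F'_i\le\beta_i(T_B)$. If the hypothesis also holds in the other direction, these are equalities, so $F'$ is minimal. $\square$

When the Betti fibers coincide, we may take $W$ empty, and then $\bar P_\sigma=P_\sigma$. Step 2 is then the restriction and induction procedure of [TV].

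## 5. Proof of Theorem C

**Lemma 5.1.** *Let $T_B=\Bbbk[Q]$ be toric. Let $\mathcal C$ be a finite full subcategory of the monomial category on $Q$ that contains the Betti degrees in homological degrees $0,1,2$. Then*
$$H_1(\mathcal C;\mathbb Z)/\text{torsion}\cong\Lambda .$$
*The loop formed by parallel morphisms $x^u,x^v$ corresponds to $B^{-1}(u-v)$.*

*Proof.* Let $\tilde{\mathcal C}$ be the poset of all $a\in\mathbb Z^n$ with $[a]\in\mathcal C$. Sending $a\le a'$ to $x^{a'-a}$ makes its nerve a regular covering of the nerve of $\mathcal C$, with group $\Lambda$.

On $\tilde{\mathcal C}$, the functors $a\mapsto(C_{\le a})_j$ form a resolution of the constant functor $\Bbbk$. For $j\le2$ they are sums of representable functors, hence projective, and their colimits are the $C_j$.

The homology of a nerve is the derived colimit of the constant functor. So $H_j(\tilde{\mathcal C};\Bbbk)=H_j(C)$ for $j\le1$. Thus $\tilde{\mathcal C}$ is connected and $H_1(\tilde{\mathcal C};\Bbbk)=0$.

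The covering gives an exact sequence
$$H_1(\tilde{\mathcal C};\mathbb Z)\to H_1(\mathcal C;\mathbb Z)\to\Lambda\to0,$$
whose second map acts on loops as stated. Tensoring with $\Bbbk$ shows that the finitely generated group $H_1(\mathcal C;\mathbb Z)$ has rank at most $\operatorname{rank}\Lambda$. So the kernel of the second map is exactly the torsion subgroup. $\square$

*Proof of Theorem C.* Lemma 5.1 applies to $\mathcal B(T)$, to $\mathcal S(T)$, and to the lub-category, which is finite and contains $\mathcal B(T)$ [TV, §9].

In these categories all isomorphisms are identities, so an equivalence $\alpha$ is an isomorphism. It preserves $0$, the only object that maps to every object. By Lemma 5.1, $\alpha$ identifies the two relation lattices with one lattice $\Lambda$. Write $T=T_B$ and $T'=T_{B'}$. For parallel morphisms $x^u,x^v$, with images $y^{\alpha(u)},y^{\alpha(v)}$, we have
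$$B(l)=u-v\quad\Longrightarrow\quad B'(l)=\alpha(u)-\alpha(v).\tag{3}$$

(1) For a morphism $x^u:0\to c$, formula (3) gives $P_B(u)=P_{B'}(\alpha(u))$. Every fiber of degree $c$ is a translate of this one, so the Betti fibers coincide.

Conversely, Lemma 4.1 identifies the covering poset of $\mathcal B(T)$ with the poset of Betti fibers under inclusion. So $\mathcal B(T)$ is the quotient of that poset by $\Lambda$, and is determined by the Betti fibers.

The remaining assertions hold because the codimension is $\operatorname{rank}\Lambda$, and the Betti numbers agree by Theorem B.

(2) Both $\mathcal S(T)$ and the lub-category contain the minimal generators $a_i$ of $Q$, and these are their minimal nonzero objects. After renumbering, $\alpha(a_i)=a_i'$.

A morphism $x^u:0\to c$ factors through $a_i$ exactly when $u_i>0$. So $u$ and $\alpha(u)$ have the same support.

A minimal binomial generator $x^u-x^v$ of $I_B$ has terms with disjoint supports. Hence $u-v$ and $\alpha(u)-\alpha(v)$ have the same signs. By (3), $\mathcal U_G(B')=\mathcal U_G(B)$ for a minimal Markov basis $G$ of $B$, and Theorem A(3) applies. $\square$

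## 6. Proof of Theorem D

**Lemma 6.1.** *Let $D$ be the set of differences of two points in a common Betti fiber of $B$. Put $G=D+D$ and $H=\mathrm{Gr}(G)\cap\mathcal U_G(B)$. Let $B'$ be either $H$ or a configuration with $\mathcal U_G(B')=\mathcal U_G(B)$. Then $B$ and $B'$ have the same Betti fibers.*

*Proof.* We have $0\in D=-D\subseteq G$. The set $D$ contains a minimal Markov basis of $B$. By Theorem A(1), $D$ is also a Markov basis of $B'$.

By Theorem A(3), the configurations $B$, $B'$ and $B^+=(B,B')$ have the same Betti numbers. By Lemma 2.4, setting either group of variables equal to $1$ therefore carries the minimal resolution of $T_{B^+}$ to a minimal resolution. So as $(a,a')$ runs through the representatives of the Betti degrees of $B^+$, the vectors $a$ and $a'$ run through those of $B$ and $B'$.

Put $P=P_B(a)$ and $P'=P_{B'}(a')$. We show that $P=P'$. Lemma 4.1, applied to $B^+$, says that every coordinate of $(a,a')$ is attained on $P\cap P'$. Choose $l_i\in P\cap P'$ with $b_i(l_i)=a_i$.

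For $l\in P$ we have $l_i-l\in D$ and $b_i(l_i-l)\ge0$. Hence
$$w(l)\le w(l_i)\quad\text{for all }l\in P\text{ and }w\preceq b_i.\tag{4}$$
Every entry of $B'$ is $\preceq$ some $b_i$, and $l_i\in P'$. So $P\subseteq P'$.

*Case $B'=H$.* Write $b_i=\sum m_hh$ with $m_h\in\mathbb N$ and $h\preceq b_i$. By (4), $a'_h=h(l_i)$ for these $h$. For $l\in P'$ we get $b_i(l)\le\sum m_hh(l_i)=a_i$. So $P'\subseteq P$.

*Case $\mathcal U_G(B')=\mathcal U_G(B)$.* Suppose $P'\ne P$. Since $P'$ is connected by steps in $D$, some $l\in P'\setminus P$ is one step from $P$. Then $l'-l\in G$ for all $l'\in P$.

Given $i$, choose $j$ with $b_i\preceq b'_j$, and choose $l'\in P$ with $b'_j(l')=a'_j$. Then $b'_j(l'-l)\ge0$, so $b_i(l)\le b_i(l')\le a_i$. Thus $l\in P$, a contradiction. $\square$

*Proof of Theorem D.* Suppose $\mathcal C\cong\mathcal B(T_B)$. Lemma 5.1 identifies the $\Lambda$ and $D$ of Theorem D with those of Lemma 6.1. Here we use that a parallel pair can be precomposed with a morphism from $0$ without changing its class. In particular, $G$ generates $\Lambda$.

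By Theorem A(2) and Lemma 6.1, the configuration $H=\mathrm{Gr}(G)\cap\mathcal U_G(B)$ generates $\Lambda^*$ and has the same Betti fibers as $B$. So does $(H,H)$, by Lemma 6.1 again.

Both terms of every nonzero binomial $f_l$ for $(H,H)$ have degree at least two. So the variables are the minimal generators of the semigroup, as the definition of the Betti category requires. Theorem C(1) gives $\mathcal C\cong\mathcal B(T_{(H,H)})$. The converse is immediate.

The finitely many candidates can be listed, and their Betti categories can be computed over the prime field. This proves (1). Part (2) follows from Theorem A(3), since there are only finitely many possible $H$. $\square$

## 7. Shifted monomial curves

Fix integers $0=r_0<r_1<\dots<r_k=r$. For $q\ge1$ let
$$T_q=\Bbbk[t^{q+r_0},\dots,t^{q+r_k}],$$
presented with variables $x_0,\dots,x_k$. Let $\bar T_q$ be the homogeneous coordinate ring of the projective closure of this curve.

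Write $S=\Bbbk[st^{r_0},\dots,st^{r_k}]=\Bbbk[x]/J$, and let $\rho$ be the top degree of $S/(x_0,x_k)$. Then
$$\rho\le\min(r-1,\operatorname{reg}S).$$
The second bound is Trung's bound for reduction numbers [Tr]. For the first, among any $r$ numbers from $\{r_1,\dots,r_{k-1}\}$, some nonempty subfamily has sum divisible by $r$. In $S$, the corresponding product of variables equals a monomial in $x_0$ and $x_k$.

Vu [Vu] proved the Herzog–Srinivasan conjecture that the Betti numbers of $T_q$ are eventually periodic, with period $r$. His bound is at least
$$\max\Big\{r(k+1+\operatorname{reg}J),\ r(r-r_1)\sum_i(r-r_i)\Big\},$$
and he expected the first term to suffice. For $\beta_1$ alone, the threshold $q>r^2$ is proved in [CGH+]. The threshold for $\beta_i(T_q)=\beta_i(\bar T_q)$ was improved in [GGG].

**Theorem E.** *If $q>\rho(r-1)$, then $T_q$, $\bar T_q$, $T_{q+r}$ and $\bar T_{q+r}$ have the same total Betti numbers and quasi-isomorphic Koszul dg algebras. In particular, this holds for $q>(r-1)^2$.*

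For total Betti numbers, this threshold is smaller than the one Vu expected. The shape of the generators and the shift map used below follow [Vu] and [CGH+]. The passage to higher syzygies is Theorem A.

*Proof.* Let $\Lambda=\{z\in\mathbb Z^{k+1}:\sum(q+r_i)z_i=0\}$, with $b_i(z)=z_i$ and $\ell(z)=\sum z_i$. Call $z$ *good* if either $\ell(z)=0$, or else $\ell(z)>0$, $z_0>0$ and $z_k<0$. We claim that the binomials of good vectors generate $I_B$.

Those with $\ell(z)=0$ generate $J$. Take $x^u-x^v\in I_B$ with $|u|>|v|$, and induct on $|u|$. Modulo $J$, we may assume that each of the two monomials has degree at most $\rho$ in $x_1,\dots,x_{k-1}$. Since the monomials have equal weight,
$$\sum r_iv_i=\sum r_iu_i+q(|u|-|v|)\ge q,$$
$$\sum(r-r_i)u_i=\sum(r-r_i)v_i+(q+r)(|u|-|v|)\ge q.$$
The indices $0<i<k$ contribute at most $\rho(r-1)<q$ to each left side. So $v_k>0$ and $u_0>0$.

If the monomials share a variable, cancel it and use induction. Otherwise $u-v$ is good. This proves the claim.

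Choose a Markov basis $G$ of good vectors. Then $\ell\preceq b_0$ and $-\ell\preceq b_k$. Put
$$B'=(b_0+\ell,\ b_1,\dots,b_{k-1},\ b_k-\ell).$$
The configurations $B$, $(B,-\ell)$, $B'$ and $(B',-\ell)$ all have the same set $\mathcal U_G$.

The automorphism $z\mapsto z+\ell(z)(e_0-e_k)$ of $\mathbb Z^{k+1}$ preserves $\ell$ and carries $\Lambda$ onto the relation lattice of $T_{q+r}$. So these four configurations define the four rings in the statement, and Theorem A(3) applies. $\square$

The inequality must be strict. For $(r_1,r_2)=(1,2)$ we have $\rho(r-1)=1$, while $\beta_1(T_1)=2$ and $\beta_1(T_3)=3$.

## 8. Examples and limits

**8.1. The twisted cubic.** Take the generators $ac-b^2$, $bd-c^2$ and $ad-bc$. Recorded by their values on these generators, the four vectors $b_i$ are $(1,0,1)$, $(0,1,1)$ and
$$(-2,1,-1)=(-1,1,0)+(-1,0,-1),$$
$$(1,-2,-1)=(1,-1,0)+(0,-1,-1).$$
So $H$ has six elements, and $T_H$ is the Segre ring of $\mathbb P^1\times\mathbb P^2$. The pair of rings in [TV, Example 9.6] is thus an instance of Theorem A.

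**8.2. The extension is strict.** For odd $a\ge3$, the ring $\Bbbk[t^6,t^8,t^{10},t^{3a}]$ is free over $\Bbbk[t^6,t^8,t^{10}]$, with basis $1,t^{3a}$. Its ideal is therefore generated by the three relations of $\langle3,4,5\rangle$ and by $x_4^2-x_1^a$.

The signs and linear relations of the exponent vectors do not depend on $a$. So Theorems A and B apply to any two of these rings.

The Betti degree $6a$ contains more than $a/4$ monomials, because $x_1^4$ and $x_2^3$ have the same degree. Hence these rings have infinitely many inequivalent Betti categories.

**8.3. The linear relations cannot be ignored.** We construct toric ideals with 18 generators in 13 variables, with fixed signs and unbounded Betti numbers.

Grade $Y=\Bbbk[s_1,s_2,s_3,t_1,t_2,t_3]$ by $\deg s_i=1$ and $\deg t_i=-1$. The ring $Z=Y_0$ is generated by the $z_{ij}=s_it_j$, subject to the nine $2\times2$ minors.

Fix $N\ge1$. For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, put
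$$m_i=(z_{1j}z_{ik})^N=(s_1s_it_jt_k)^N,$$
and let $M=(m_1,m_2,m_3)\subset Z$. In $Y$, the pairwise least common multiples of the $m_i$ have degree $0$, and the triple one has degree $N$. So the degree-zero part of the Taylor resolution is
$$0\to Y_{-N}\to Z^3\to Z^3\to M\to0.\tag{5}$$

Let $T$ be the toric ring generated over $Z$ by $v=\tau^2$ and the $y_i=m_i\tau$, where $\tau$ is a new variable. Then $T=Z[v]\oplus M[v]\tau$. By (5), its ideal is generated by:

- the nine minors;
- the three binomials $z_{ji}^Ny_i-z_{ij}^Ny_j$;
- the six binomials $y_iy_j-m_im_jv$.

Their signs do not depend on $N$. Over $\Bbbk[z,y]$ there is an exact sequence
$$0\to Y_{-N}\to Z^3\to Z^3\to T/vT\to Z\to0,$$
where the $y_i$ act as zero on all terms except $T/vT$. The module $Y_{-N}$ needs $\binom{N+2}{2}$ generators. Since $v$ is a nonzerodivisor on $T$,
$$\sum_i\beta_i(T)\ \ge\ \binom{N+2}{2}-7\sum_i\beta_i^{\Bbbk[z,y]}(Z),$$
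which is unbounded in $N$.

**A remaining question.** By Theorem D, the Betti category alone leaves finitely many possibilities for the Koszul homology algebra. I do not know whether it always leaves just one.
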